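\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\onabla}{\overline{\nabla}}

\begin{document}

\title[Mean curvature $1/2$ and horizontal ends]{Surfaces with constant mean curvature $1/2$ and horizontal ends in $\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10}

\begin{abstract}
We determine the structure of Alexandrov-embedded surfaces with mean curvature $1/2$ and finite topology in $\H^2\times\R$ whose ends are embedded and converge to points of $\partial_\infty\H^2$. Each end is asymptotic to a horizontal catenoid, and the surface has a horizontal mirror plane. The horizontal catenoids are the only such surfaces with at most two ends.
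\end{abstract}

\maketitle

\section{Introduction}

By Daniel's correspondence~\cite{Da}, the surfaces with mean curvature (mc) $1/2$ in $\H^2\times\R$ are the sisters of the minimal surfaces in the Heisenberg group. Several families of examples are known: the horizontal catenoids of Daniel and Hauswirth~\cite{DH}, symmetric $k$-noids of genus zero (see~\cite{CMR}), and Plehnert's $k$-noids of genus one~\cite{Pl}. The conjugate construction which produces the $k$-noids presupposes mirror planes, and it says little about the ends. Plehnert asked whether the ends of her surfaces converge to ends of catenoids. More generally, one would like a structure theory like Schoen's for minimal surfaces~\cite{Sc}, or that of Korevaar, Kusner and Solomon for constant mean curvature in $\R^3$~\cite{KKS}.

We call an end \emph{horizontal} if its projection to $\H^2$ converges to a point of $\partial_\infty\H^2$. Nothing is assumed about the rate, the curvature, the conformal type or symmetries. There are two obstacles to understanding such an end. First, $\H^2\times\R$ has no rotations about horizontal axes and no tilted mirror planes, so reflection alone cannot identify a surface. Second, the end is not a small perturbation of a horocylinder: after rescaling, the mean curvature equation has a limit which is still non-linear.

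In this paper we consider properly Alexandrov-embedded mc $1/2$ surfaces of finite topology with embedded horizontal ends. We prove in Theorem~\ref{t:main} that \emph{each end is asymptotic to a horizontal catenoid, that the surface has a horizontal mirror plane, and that a surface with two ends is a horizontal catenoid}. The genus is arbitrary. The first statement answers Plehnert's question, see Remark~\ref{r:plehnert}. The second shows that the horizontal symmetry imposed in the conjugate construction is automatic. The third is the analogue of Schoen's theorem.

The paper is organised as follows. Section~\ref{S:eq} collects the differential identities we need. In Section~\ref{S:ref} we describe the barriers; in particular we obtain the catenoids as envelopes of spheres. Section~\ref{S:refl} derives a gradient estimate from reflections in vertical planes. It makes a flux positive up to an integrable error, and this is the basis for the analysis of one end in Section~\ref{S:ends}. In the last section we prove the global statements.

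We mention the closest earlier work. Collin, Hauswirth and Rosenberg~\cite{CHR} developed the structure theory for mean curvature $1$ in $\H^3$, where rotational symmetry comes from Levitt and Rosenberg~\cite{LR}. In $\H^2\times\R$ there are a Schoen theorem for minimal surfaces of finite total curvature~\cite{HNST} and Mazet's theorem on cylindrically bounded surfaces with $H>1/2$~\cite{Ma}. For $H=1/2$, graphs over horocylinders were studied in~\cite{HRS}, and Christian~\cite{Ch} constructed ends asymptotic to catenoids. Uniqueness needs hypotheses such as ours: there are non-rotational annuli with vertical ends~\cite{CH} and non-embedded surfaces of genus one with two ends~\cite{CS}. Our curvature estimate follows the blow-up argument of~\cite{KKS,HLR}. The use of linking numbers goes back to Meeks~\cite{Me}, and the comparison with solutions of nearby growth to Gilbarg and Serrin~\cite{GS}. Lemma~\ref{l:identity} is modelled on the inscribed sphere computations of Brendle~\cite{Br} and Andrews and Li~\cite{AL}.

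\section{Surfaces with mean curvature $1/2$}\label{S:eq}

We use the upper halfplane with coordinates $(x,y)$, the height $h$, and
\[
\ell=\log y,\qquad X=x/y .
\]
The level sets of $\ell$ are horocylinders. They have mc $1/2$, and $(X,h)$ are Euclidean coordinates on them. Let $\Pi$ be the vertical plane $x=0$. We call $\Pi\cap\{h=0\}$ the \emph{axis}.

An mc $1/2$ surface has a unit normal $N$ whose shape operator $A$ has trace $1$. Let $N_1,N_2,\nu$ be the components of $N$ in the frame $e_1=y\partial_x$, $e_2=y\partial_y$, $\partial_h$. We write $\nabla$ for derivatives on the surface, $\onabla$ for ambient ones, and $T=\nabla h$. The structure equations~\cite{Da} give
\[
\nabla^2h=\nu A,\qquad \nabla\nu=-AT,\qquad K=\det A-\nu^2,\qquad \Div A=-\nu T .
\]
Set $B=\id-T\otimes T-A$ and $\alpha=-\nu T$. Then
\begin{equation}\label{e:B}
\tr B=\nu^2,\qquad \nabla\nu=BT-\nu^2T,\qquad \Div B=\nu\nabla\nu .
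\end{equation}
So the traceless part of $B$ is the real part of a holomorphic quadratic differential. Up to a constant factor it is the differential of Abresch and Rosenberg~\cite{AR}.

A function $f$ on $\H^2$ is \emph{linear} if it is the restriction of a linear form in the hyperboloid model. Examples are $1/y$, $X$, and the hyperbolic cosine of the distance to a point. The Hessian of $f$ is $f$ times the metric of $\H^2$. We put $f^*=f+\la N,\onabla f\ra$; up to the factor $\nu$ this is a component of the hyperbolic Gau\ss{} map of~\cite{FM}. Using $\la T,\nabla f\ra=-\nu(f^*-f)$ one finds
\begin{equation}\label{e:f}
\nabla^2f=fB+f^*A,\qquad \Delta f=\nu^2f+f^*,\qquad \nabla f^*=B\nabla f+f^*\alpha .
\end{equation}

\begin{lemma}\label{l:max}
Let $f$ be the hyperbolic sine of the signed distance to a vertical plane. If $f^*\le0$ on a connected open part of the surface, then there $f^*<0$ or $f^*\equiv0$.
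\end{lemma}
\begin{proof}
We compute modulo terms which are linear in $f^*,\nabla f^*$ with locally bounded coefficients. By \eqref{e:B} and \eqref{e:f},
\[
\Delta f^*\equiv\nu\la\nabla\nu,\nabla f\ra+f|B|^2\equiv f(|B|^2-\nu^4)=-2f\det B .
\]
At a zero of $f^*$ we have $|\nabla f|^2=1+f^2-(f^*-f)^2=1$. Near such a point $B\nabla f\equiv0$ therefore implies $\det B\equiv0$. The strong maximum principle applies.
\end{proof}

\begin{lemma}\label{l:currents}
The tangent fields $J=(e_1^\top+N_1e_2-N_2e_1)/y$ and $J_0=\nabla\ell+xJ$ are divergence free. Moreover $|J|=(1-N_2)/y$ and
\[
\la J,\nabla x\ra=1-N_2-N_1^2,\qquad \la J_0,\nabla\ell\ra=\nu^2+N_1^2+XN_1(1-N_2).
\]
\end{lemma}
\begin{proof}
The algebraic identities are immediate. Since $e_1/y$ is a Killing field, $\Div(e_1^\top/y)=N_1/y$. The field $N_1e_2-N_2e_1$ is $\nabla h$ rotated by a right angle, hence divergence free, and its quotient by $y$ has divergence $-N_1/y$. Thus $\Div J=0$. By \eqref{e:f},
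\begin{equation}\label{e:y}
\Delta(1/y)=(1-N_2+\nu^2)/y .
\end{equation}
This gives $\Delta\ell=-(1-N_2-N_1^2)$, so $\Div J_0=0$.
\end{proof}

We often use the maximum principle in the following form. Two connected mc $1/2$ surfaces agree locally if one touches the other from its mean convex side, or from either side with the same normal.

\section{Reference surfaces}\label{S:ref}

Let $\sigma=\frac12\log(x^2+y^2)$ and $\rho=\arsinh X$ be Fermi coordinates along the geodesic $x=0$. The hyperbolic cosine of the distance to $(0,e^s)$ is
\[
D(s)=\frac{x^2+y^2+e^{2s}}{2ye^s}=\cosh\rho\,\cosh(s-\sigma).
\]

\subsection{Entire graphs}
For $b\in\R$ let $R=\sqrt{1+X^2+b^2}$ and
\begin{equation}\label{e:G}
G_b=\min_s\bigl(bs+D(s)\bigr)=b\sigma+R-b\arsinh\frac b{\cosh\rho}.
\end{equation}
Then $\partial_\rho G_b=R\tanh\rho$ and $1+|\onabla G_b|^2=R^2$. Hence $\Div(\onabla G_b/R)=1$, and the graph $h=G_b$ has mc $1/2$ with $\nu=1/R$. On it $\nu^2\,dA=dX\,d\ell/R$. In particular
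\begin{equation}\label{e:infinite}
\int_{t\le\ell\le t+1}\nu^2=\infty\qquad\text{on the graph of }G_b .
\end{equation}

\subsection{Horizontal catenoids}
For $s\in\R$ and $r>0$ we define the ball
\[
\B(s,r)=\{F\le0\},\qquad F=D(s)+\tfrac12e^{-r}h^2-\cosh r .
\]
Put $m=e^r-D$ and $n=D-e^{-r}$. On $\partial\B$ both are positive, and
\[
|\onabla F|=n,\qquad \onabla^2F=D\la\cdot,\cdot\ra-n\,dh^2,\qquad \partial_rF=-m,\qquad |\partial_sD|\le m .
\]
Consequently
\begin{equation}\label{e:nested}
\B(s',r')\subset\B(s,r)\qquad\text{if } r'\le r-|s-s'| .
\end{equation}
The shape operator of $\partial\B$ is $A_0=(D/n)\id-T\otimes T$. Since $|T|^2=(D^2-1)/n^2$, its trace is $1+(1-e^{-2r})/n^2$.

Consider the equation
\begin{equation}\label{e:ode}
r''=\frac{1-r'^2}{e^{2r}-1},\qquad r>0,\quad |r'|<1 .
\end{equation}
It has the first integral $(1-r'^2)(1-e^{-2r})=1-a^2$ with $a\in(0,1)$. Every solution is a translate of the even convex solution $r_a$ with $r_a(0)=-\log a$, and $r_a(s)-a|s|$ converges as $|s|\to\infty$. We define the \emph{horizontal catenoid} $C_a$ as the boundary of $\bigcup_s\B(s,r_a(s))$. Remark~\ref{r:plehnert} relates it to~\cite{DH}.

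\begin{proposition}\label{p:catenoid}
$C_a$ is a properly embedded mc $1/2$ annulus with horizontal ends. Its half $s>0$ is a graph $\ell=v_a(X,h)$ over the complement of a compact set, and $v_a$ is even in $h$. With $j=-X^*/X$, the tensor $B+j\id$ has rank one and trace $(1-e^{-2r})/n^2$. Its kernel is tangent to the closed curves $C_a\cap\partial\B(s,r_a(s))$.
\end{proposition}
\begin{proof}
Insert $r=r_a(s)$ in $F$ and let primes denote $d/ds$. Where $F=0$,
\[
F'=D'-mr',\qquad F''=(1-r'^2)D-mr''=\frac{(1-r'^2)\,n}{1-e^{-2r}}>0 .
\]
For a point $p$ let $I(p)=\{s:F\le0\}$, a compact set. If $p$ moves to the axis so that $|\rho|$ and $|h|$ decrease and $\sigma$ is fixed, then $I(p)$ grows. Its components cannot merge, because $F''>0$ at zeros. On the axis $I(p)=\{s:|s-\sigma|\le r_a(s)\}$ is an interval. So $I(p)$ is always connected. It follows that $C_a$ is the disjoint union of the closed curves $F=F'=0$, and that it is a smooth embedded annulus with shape operator
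\[
A=A_0-\frac{\nabla F'\otimes\nabla F'}{nF''}.
\]
We have $\la\onabla D,\onabla D'\ra=DD'$ and $|\onabla D'|^2=1+D'^2$. On $C_a$ the normal component of $\onabla F'$ therefore has length $|r'|(m+e^{-r})$, and
\[
|\nabla F'|^2=1+r'^2\bigl(m^2+e^{-2r}h^2-(m+e^{-r})^2\bigr)=1-r'^2 .
\]
Hence $\tr A=1$. From $\la\onabla D,\onabla X\ra=DX$ we get $1+j=D/n$, so $B+j\id=A_0-A$. The ends are horizontal since $a<1$. Finally, the translation along the axis fixes $(X,h)$. Its normal component is $D'/n=mr'/n$, and $r_a$ increases for $s>0$. This gives the graph property.
\end{proof}

\section{Reflection in vertical planes}\label{S:refl}

From now on $M$ is a connected mc $1/2$ surface of finite topology with embedded horizontal ends. We assume that it is \emph{properly Alexandrov-embedded}: $M=\partial W$, the immersion extends to a proper immersion of the connected $3$-manifold $W$, and $N$ points into $W$. Every properly embedded mc $1/2$ surface has this property. We call the limits of the ends the \emph{ideal points} of $M$. There is at least one, since a compact $M$ could be touched by an enclosing horocylinder.

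\begin{lemma}\label{l:caps}
Each point of $W$ lies on a compact vertical segment with endpoints on $M$.
\end{lemma}
\begin{proof}
Take a vertical halfspace which is disjoint from $M$. If $W$ covered it, then $W$ would contain a solid horocylinder whose base point is not an ideal point of $M$. The surface meets each solid horocylinder with this base point in a compact set. So we could enlarge it until it touches $M$, and $M$ would be a horocylinder. But the end of a horocylinder is not horizontal. Hence $W$ omits the halfspace.

Over a disc in $\H^2$ the height of $M$ is bounded. If the disc is large, the regions above and below $M$ meet the halfspace, so $W$ omits them too.
\end{proof}

We choose coordinates such that one ideal point is $\infty$ and the others lie in $(-1,1)$. We call $\{|x|\le1\}$ the \emph{strip}.

\begin{proposition}\label{p:gradient}
On $M\cap\{|x|\ge1\}$ we have
\begin{equation}\label{e:gradient}
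\sign(x)N_1+\tilde X\,(1-N_2)\le0,\qquad\text{where }\tilde X=\frac{|x|-1}y .
\end{equation}
The reflection of $W\cap\{x\ge1\}$ in the plane $x=1$ lifts to $W$, and likewise for $x\le-1$.
\end{proposition}
\begin{proof}
Consider a vertical halfspace whose closed arc at infinity contains no ideal point of $M$. Translate it along a perpendicular geodesic. This gives decreasing halfspaces $\{f_t\ge0\}$, $t\ge0$, with $f_t$ as in Lemma~\ref{l:max}. By Lemma~\ref{l:caps} they meet $W$ in compact sets, which are empty for large $t$. None of the planes $f_t=0$ is a mirror plane, as the ideal points lie on one side. So Alexandrov reflection (see~\cite{KKS}) proceeds down to $t=0$. The reflected caps lift to $W$, and $f_t^*=\la N,\onabla f_t\ra<0$ on $M\cap\{f_t=0\}$.

We claim that $f_t^*<0$ on $M\cap\{f_t\ge0\}$ for all $t\ge0$. At the largest $t$ for which this fails, $f_t^*\le0$ on $\{f_t>0\}$ and $f_t^*$ has a zero there. By Lemma~\ref{l:max} it vanishes on a component of this set, which contradicts its boundary values.

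Now apply this to the halfspace over the interval $[1,L]$ and let $L\to\infty$. Then $f_0\to(x-1)/y$, and $f_0^*\le0$ becomes \eqref{e:gradient}. The case $x\le-1$ is symmetric.
\end{proof}

\section{Horizontal ends}\label{S:ends}

Let $E$ be an end of $M$ which converges to $\infty$. It is an embedded annulus with compact boundary and satisfies \eqref{e:gradient}. Constants $C$ may depend on $E$. The end is not contained in a horocylinder or in an entire graph. By the maximum principle
\begin{equation}\label{e:nomin}
\ell\ \text{ and }\ \pm h-G_b\ \text{ have no local minima in the interior of } E .
\end{equation}
From \eqref{e:gradient} and $N_1^2\le1-N_2^2$ we get $\tilde X^2(1-N_2)\le1+N_2$. So where $\tilde X\ge2$,
\begin{equation}\label{e:slope}
N_2\ge3/5,\qquad \sqrt{N_1^2+\nu^2}\le 3N_2/\tilde X .
\end{equation}

\subsection{Flux and curvature}

\begin{lemma}\label{l:proper}
$\ell\to\infty$ on $E$.
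\end{lemma}
\begin{proof}
Otherwise there are points with $y\le t$ and, say, $x\to\infty$. By \eqref{e:slope}, near them $E$ is a graph over the $(x,h)$-plane with $|\partial_h\tilde X|\le3$. So we can change $h$ by $\pm\tilde X/6$ and keep $y\le2t$. Hence we may assume $|h|\to\infty$ as well. Now follow the graph at constant height back to $x=1+4t$. Since $N_1\le0$, the value of $y$ does not increase, so $\tilde X\ge2$ on the way. It cannot tend to $0$, because $E$ converges to $\infty$. We obtain a divergent sequence in $E$ with bounded $x$ and $y$, a contradiction.
\end{proof}

Close $\partial E$ by a compact chain and consider winding numbers. This shows that, outside a compact set $K_0$, the end bounds a closed set $V$ with inward normal $N$.

\begin{proposition}\label{p:flux}
For all large $t$,
\begin{equation}\label{e:flux}
\int_{E\cap\{t\le\ell\le t+1\}}\nu^2\le C .
\end{equation}
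The area of $E$ in unit balls is bounded, and so is $|A|$.
\end{proposition}
\begin{proof}
Integrate \eqref{e:y} over $\{\ell\le t\}$. The boundary term at $\ell=t$ is negative, so
\begin{equation}\label{e:summable}
\int_E(1-N_2)/y<\infty .
\end{equation}
By Lemma~\ref{l:currents} the integral of $\la J_0,\nabla\ell\ra$ over $\{t\le\ell\le t+1\}$ does not depend on large $t$. By \eqref{e:gradient} the integrand is at least $\nu^2-(1-N_2)/y$ outside the strip. In the strip it is at least $\nu^2+N_1^2-(1-N_2)/y$. This proves \eqref{e:flux}, and the same bound for the integral of $N_1^2$ over the part in the strip.

Let $\chi$ be a standard cutoff function for a unit ball far out. On each side of the strip $N_1$ has a sign. The divergence theorem on $V\cap\{\pm x>1\}$ therefore bounds the integral of $|N_1|$ outside the strip, in balls of fixed radius. Thus $\int\chi N_1^2\le C$. By Lemma~\ref{l:currents},
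\[
\int\chi(1-N_2)=\int\chi N_1^2-\int x\la J,\nabla\chi\ra\le C+\int|\nabla\chi|\,|X|(1-N_2).
\]
The last term is bounded by \eqref{e:gradient} and \eqref{e:summable}. The divergence theorem on $V$ gives $\int\chi N_2\le C$. Hence $\int\chi\le C$.

Suppose $|A|$ is unbounded, and blow up at points of almost maximal curvature. By the area bound and the monotonicity formula we obtain a properly embedded non-flat minimal planar domain in $\R^3$ with quadratic area growth. The properly embedded minimal planar domains are the plane, the helicoid, the catenoid and Riemann's examples~\cite{MPR}. So the limit is a catenoid. Its neck gives simple closed curves $\gamma_n\subset E$ of length $\epsilon_n\to0$.

The flux $\Phi$ of a closed curve is a linear form on the Killing fields, and it depends only on the homology class~\cite{HLR}. Let $Z_1,Z_2$ be orthonormal transvections at a point of $\H^2$, and $Z_0$ the rotation about it. The number
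\[
\Phi(\partial_h)^2+\Phi(Z_1)^2+\Phi(Z_2)^2-\Phi(Z_0)^2
\]
does not depend on the point. So it takes at most two values on the simple closed curves of the annulus $E$. Computed at a point of $\gamma_n$, it equals $\epsilon_n^2(1+o(1))$. This is a contradiction.
\end{proof}

Let $p_n\in E$ diverge at bounded distance from $\Pi$. After translations along the axis and the fibres, a subsequence of $(E,p_n)$ converges to a complete connected mc $1/2$ surface with bounded curvature. We call it a \emph{limit surface}. By \eqref{e:gradient} it satisfies $XX^*\le0$ and $XN_1\le0$. By \eqref{e:infinite} and \eqref{e:flux} it is not a translate of a graph $h=\pm G_b$.

A limit surface has $N_1=0$ along $\Pi$. Indeed, if $N_1<0$ at such a point, then $X\ge0$ nearby, whereas $\Delta X=N_1<0$ at the point. Therefore
\begin{equation}\label{e:cross}
N_1\to0\qquad\text{on } E\cap\{|x|\le2\}.
\end{equation}
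In particular $E$ is not contained in the strip near infinity. By \eqref{e:gradient}, $V$ is preserved when points move in the $x$-direction towards the strip. So $V$ is the side of $E$ whose sections $\ell=t$ are compact.

\subsection{Rescaling}
Given $y_n\to\infty$, $\lambda_n\to\infty$ and $h_n\in\R$, we use the coordinates
\[
\xi=\frac x{\lambda_ny_n},\qquad\eta=\frac{h-h_n}{\lambda_n},\qquad u=\ell-\log y_n .
\]
The strip shrinks to $\xi=0$, and $X=\lambda_n\xi e^{-u}$. A graph $u(\xi,\eta)$ with $N_2>0$ has mc $1/2$ if and only if it is critical for
\[
\int\lambda_n^2e^{-u}\Bigl(\sqrt{1+\lambda_n^{-2}(e^{2u}u_\xi^2+u_\eta^2)}-1\Bigr)\,d\xi\,d\eta .
\]
For bounded $u$ and $N_2\ge1/2$ the Euler--Lagrange equation is uniformly elliptic with quadratic growth in the gradient, uniformly in $n$. So such graphs satisfy interior estimates of all orders~\cite[Chapter~4]{LU}. Their limits solve
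\begin{equation}\label{e:limit}
(e^uu_\xi)_\xi+(e^{-u}u_\eta)_\eta=\tfrac12\bigl(e^uu_\xi^2-e^{-u}u_\eta^2\bigr).
\end{equation}
By \eqref{e:slope} this applies to $E$ in every compact subset of $\{\xi\ne0\}$. There $\nu^2dA$ converges to $e^{-u}u_\eta^2\,d\xi\,d\eta$.

We need three families of solutions of \eqref{e:limit}. In the formulas all denominators are required to be positive:
\begin{align}
u&=\log\frac{|\xi|}{\eta-c\eta^2},&&c\ge0,\quad \pm\xi>0,\label{e:A}\\
u&=\min_s\log\frac{\xi^2e^{-s}+e^s}{2(\eta+bs)},&&b>0,\label{e:Bsol}\\
u_a&=\min_s\log\frac{\xi^2e^{-s}+e^s}{e^{as}-\eta^2e^{-as}},&&0<a<1,\quad(\xi,\eta)\ne0 .\label{e:C}
\end{align}
The first is checked directly. In the other two the logarithm is proper and has positive second derivative in $s$, so the minimum is smooth. They are the smooth limits of the rescaled graphs of $G_{-b\lambda_n}$ and of the rescaled catenoid $C_a$, respectively.

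Put $\phi=\eta-c\eta^2$. For \eqref{e:A} the measure $e^{-u}u_\eta^2\,d\xi\,d\eta$ equals $(\phi'^2/\phi)\,d\eta\,du$. For \eqref{e:Bsol} it equals $(\hat X^2+b^2)^{-1/2}d\hat X\,du$, where $\hat X=\xi e^{-u}$. Both have infinite mass on $\{0\le u\le1\}$. By \eqref{e:flux},
\begin{equation}\label{e:excluded}
E\text{ does not converge on }\{\xi\ne0\}\text{ to a solution \eqref{e:A} or \eqref{e:Bsol}.}
\end{equation}

\begin{lemma}\label{l:contact}
Let $u_\infty$ solve \eqref{e:limit} on a connected open set $\Omega$. Assume that each compact subset of $\{u>u_\infty\}$ lies in the interior of $V$ for large $n$. Call $z\in\Omega$ a \emph{contact point} if $(z,u_\infty(z))$ is a limit of points of $E$ along a subsequence.
\begin{enumerate}
\item If there is a contact point, then all points of $\Omega$ are contact points.
\item Let $(0,\eta_1)\in\Omega$ and $\epsilon>0$. Suppose that for large $n$ no point of $E$ has $x=1$, $|\eta-\eta_1|\le\epsilon$ and $|u-u_\infty|\le\epsilon$. Then there is no contact point.
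\end{enumerate}
\end{lemma}
\begin{proof}
We consider only points with $|u-u_\infty|\le1$. Let $Q\subset\Omega$ be a closed disc, and let $Q_n$ be $Q$ or $Q\cap\{x\ge1\}$. Let $\zeta$ be smooth without critical points on $Q$, and let $\delta>0$. Assume that $u-u_\infty$ has a negative upper bound on the points of $E$ over $\partial Q_n\cap\{\zeta\ge-2\delta\}$. We claim that no interior point of $\lim Q_n$ with $\zeta\ge0$ is a contact point.

Let $L$ be the linearization of \eqref{e:limit} at $u_\infty$. For $\Lambda$ large, $\psi=e^{\Lambda(\zeta+\delta)}-1$ satisfies $L\psi>2(1+\psi)|L1|$. Fix a small $\theta>0$. If the claim fails, then along a subsequence $u-u_\infty+\theta\psi$ has a positive maximum $\theta t_n$ at a point of $E$ over the interior of $Q_n$. At this point $0<t_n\le\psi+o(1)$, and $E$ touches the graph of $u_\infty-\theta(\psi-t_n)$ from below. The points above lie in $V$, so $N_2>0$. But $L(\psi-t_n)$ has a positive lower bound there. Hence the graph has mean curvature less than $1/2$ at this point, if $\theta$ is small and $n$ is large. This contradiction proves the claim.

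The contact set is closed. If (1) fails, there is a closed disc $|z-z_1|\le r_1$ in $\Omega$ which contains exactly one contact point $z_0$, lying on its boundary. Apply the claim with $\zeta=r_1^2-|z-z_1|^2$ and a small disc $Q_n=Q$ about $z_0$.

For (2) take a small disc $Q$ about $(0,\eta_1)$, $Q_n=Q\cap\{x\ge1\}$, and $\zeta=\delta-\xi-(\eta-\eta_1)^2$ with $\delta$ small. The claim gives points which are not contact points, and (1) applies.
\end{proof}

If a contact point is attained along the whole sequence, we can apply (1) to every subsequence. Then $E$ contains graphs which converge smoothly to $u_\infty$ on $\Omega\cap\{\xi\ne0\}$.

\subsection{The axis}
We first show that the end cannot drift upwards or downwards.

\begin{lemma}\label{l:unbounded}
The functions $\pm h-\cosh\rho$ are not bounded from below on $E$.
\end{lemma}
\begin{proof}
By symmetry we treat the upper sign. Let $U_b=h-G_b$, so that $U_0=h-\cosh\rho$. By \eqref{e:G}, $U_b-U_0+b\sigma$ is bounded for each $b$. We have $\sigma\to\infty$ on $E$. We show that $\beta=\liminf U_0/\sigma$ equals $-\infty$.

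Suppose $\beta=+\infty$. Then each $U_b$ tends to $\infty$, and by \eqref{e:nomin} it takes its minimum on $\partial E$. As $b\to\infty$,
\[
(G_b-b+b\log2b)/b\to\sigma+\log\cosh\rho
\]
locally uniformly. So $\sigma+\log\cosh\rho$ takes its maximum on $\partial E$, which is absurd.

Suppose $\beta$ is finite, and let $U=U_\beta$. For small $\epsilon>0$ we have $U\ge-\epsilon^2\sigma-C_\epsilon$. There are points with arbitrarily large $\sigma=t$ and $U\le\epsilon^2t$. A minimum point of $U+\epsilon|\sigma-t|$ then has $\sigma\ge t/2$. This gives a divergent sequence $p_n$ and $\epsilon_n\to0$ with
\begin{equation}\label{e:ekeland}
U\ge U(p_n)-\epsilon_n|\sigma-\sigma(p_n)|\qquad\text{on }E .
\end{equation}
If $X(p_n)$ is bounded, the limit surface touches a translate of the graph of $G_\beta$ from above. So it is this graph, which is excluded.

Otherwise we rescale with $y_n=y(p_n)$, $\lambda_n=|X(p_n)|\to\infty$ and $h_n=h(p_n)-\lambda_n$. Divide \eqref{e:ekeland} by $\lambda_n$. All limit points of $E$ with $\xi\ne0$ satisfy $\eta\ge|\xi|e^{-u}$, with equality at the limit of $p_n$. By the strong maximum principle for \eqref{e:limit}, a subsequence converges to the solution \eqref{e:A} with $c=0$. This contradicts \eqref{e:excluded}.
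\end{proof}

The next lemma says that $V$ has no holes along the strip.

\begin{lemma}\label{l:wall}
The height is unbounded from above and below on $E$. For each $\epsilon>0$ there is $t$ with the following property. Let $p\in E$, and let $p'$ be a point of the strip with
\[
\ell(p')\ge\max\{t,\ell(p)+\epsilon\},\qquad h(p)h(p')\ge0,\qquad |h(p')|\le|h(p)|-4 .
\]
Then $p'$ is an interior point of $V$.
\end{lemma}
\begin{proof}
Let $\tilde\rho=\arsinh\tilde X$ be the distance to the strip. Inequality \eqref{e:gradient} says $\la N,\onabla\tilde\rho\ra\le-\tanh\tilde\rho$. Hence $|\nu|\le1/\cosh\tilde\rho$, and the fields $-\onabla\tilde\rho\pm\sinh\tilde\rho\,\partial_h$ point weakly into $V$. Along them $y$ increases. Their flows define deformation retractions $R_\pm$ of the far part of $V$ to its intersection with the strip. They change the height by $\pm(\cosh\tilde\rho-1)$. Since $\cosh\rho-\cosh\tilde\rho\le1/y\le1$,
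\[
h\circ R_+\ge h+\cosh\rho-2,\qquad h\circ R_-\le h-\cosh\rho+2 .
\]
With Lemma~\ref{l:unbounded} and the compactness of the sections of $V$, this proves the first statement.

For the second we may assume $h(p)>0$. We may also assume that $h(p)$ is large, since otherwise we replace $p$ by a fixed higher point and increase $t$. We construct two proper paths in $V\cup E$ which start on $\partial E$.

By Lemma~\ref{l:unbounded} and \eqref{e:nomin}, there is a proper ray far out in $E$ on which $h-\cosh\rho<-4$. The lower path runs in $E$ to the initial point of this ray, follows the retraction $R_-$, and continues along the image of the ray. It is independent of $p$, and it lies in $\{h<-2\}$ apart from a compact piece.

By \eqref{e:nomin} we can join $\partial E$ to $p$ in $E$ with $\ell\le\max\{\ell(p),\max_{\partial E}\ell\}+\epsilon/2$. Also by \eqref{e:nomin}, there is a proper ray from $p$ on which $h+\cosh\rho\ge h(p)$. The upper path runs to $p$, follows $R_+$, and continues along the image of this ray. After $p$ it lies in $\{h\ge h(p)-2\}$.

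We join the two paths along $\partial E$, and again very far out by retraction curves and an arc in $E$. The resulting closed curve $\gamma$ is homologous in $V\cup E$ to a multiple of $\partial E$. For large $t$ its projection to the $(\ell,h)$-plane winds once around that of $p'$, at a distance of at least $\min\{1,\epsilon/2\}$.

Suppose $p'$ is not interior to $V$. Consider the segment through $p'$ which crosses the strip in the $x$-direction. It is disjoint from $V$, or it meets $E$. In the second case \eqref{e:cross} gives an arc in $E$ of length $O(1/y)$ which crosses the strip, and we push it slightly out of $V$. In both cases we extend by rays in the $x$-direction, which stay outside $V$. We obtain a proper line disjoint from $V\cup E$ which links $\gamma$ but not $\partial E$. This is impossible.
\end{proof}

In particular the axis lies in $V$ near $\infty$. For large $s$ let $r(s)$ be the largest radius such that the interior of $\B(s,r(s))$ misses $E\cup K_0$. By \eqref{e:nested} the function $r$ is $1$-Lipschitz.

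\begin{lemma}\label{l:radius}
$r(s)\to\infty$ and $s-r(s)\to\infty$. In particular $\B(s,r(s))$ touches $E$ for large $s$.
\end{lemma}
\begin{proof}
As $s\to\infty$, each point with $\ell>C$ is eventually interior to $\B(s,s-C)$. So Lemma~\ref{l:proper} gives $s-r(s)\to\infty$, and the balls leave $K_0$.

Suppose $r(s_n)$ is bounded for some $s_n\to\infty$. By Lemma~\ref{l:wall} the limit surface at the touching points lies on one side of $\Pi$, say $X\ge0$. Then $X^*\le0$. The Omori--Yau principle gives points with $X\to\inf X$, $\nabla X\to0$ and $\liminf\Delta X\ge0$. At these points $\onabla X$ becomes normal. So $\nu\to0$ and $X^*-X+\sqrt{1+X^2}\to0$. By \eqref{e:f}, $\Delta X$ has a negative limit, a contradiction.
\end{proof}

\subsection{Convergence to a catenoid}

\begin{proposition}\label{p:slope}
There is $a\in(0,1)$ such that the one-sided derivatives of $r$ converge to $a$.
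\end{proposition}
\begin{proof}
Let $a=\liminf r(s)/s\in[0,1]$.

Step 1: $a>0$. Assume $a=0$. For $\epsilon>0$ and large $t$, let $\omega(t)=\min_s\bigl(r(s)+e^{-\epsilon(s-t)}\bigr)$. The minimum is attained at some $s_t$, and $\omega'(t)=\epsilon e^{-\epsilon(s_t-t)}$ almost everywhere. Since $\omega(t)\le r(t)+1$, we have $\liminf\omega'=0$. Hence there are $s_n\to\infty$ and $0<k_n\le\epsilon_n\to0$ with
\[
r(s_n+s)\ge\varrho_n(s):=r(s_n)+\frac{k_n}{\epsilon_n}\bigl(1-e^{-\epsilon_ns}\bigr).
\]
Let $p_n\in E$ be a touching point of $\B(s_n,r(s_n))$, say with $h\le0$. Put $\tau_n=e^{r(s_n)}$, and let $\lambda_n$ be the value of $D(s_n)$ at $p_n$. The point $p_n$ is not interior to any ball $\B(s_n+s,\varrho_n(s))$. So $\partial_sD=k_n(\tau_n-\lambda_n)>0$ at $p_n$. This implies $\sigma(p_n)<s_n$ and $k_n\tau_n\le2\lambda_n$. We may assume $k_n\tau_n/\lambda_n\to b$ and $\lambda_n/(2\tau_n)\to c$. Then $bc=0$. With $\tau=e^{\varrho_n(s)}$ the balls are given by
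\begin{equation}\label{e:balls}
D(s_n+s)\le(h+\tau)-\frac{(h+\tau)^2-1}{2\tau}.
\end{equation}

If $\lambda_n$ is bounded, the translated balls converge to the sets $h\ge D(s)-b's$ for some $b'$. Their union is the region above the graph of $G_{-b'}$. The limit surface at $p_n$ touches this graph from below with the same normal. So it is this graph, which is excluded.

If $\lambda_n\to\infty$, we rescale with $y_n=e^{s_n}/\lambda_n$ and $h_n=-\tau_n$. Then \eqref{e:balls} converges to
\[
\tfrac12e^{-u}(\xi^2e^{-s}+e^s)\le\eta+bs-c\eta^2 .
\]
At $p_n$ we have $|\xi|\le1$, $1/2\le e^u\le1$ and $0\le\eta\le2$. So a subsequence converges to a point of the limit ball $s=0$ which is interior to none of the limit balls. It is a contact point for \eqref{e:A} if $b=0$, and for \eqref{e:Bsol} if $b>0$. Lemma~\ref{l:contact} now contradicts \eqref{e:excluded}.

Step 2: concavity. If $E$ is part of some catenoid $C_{a'}$, translated along the axis, the proposition holds. Otherwise we claim that $r''\le1/(e^{2r}-1)$ in the viscosity sense. Suppose a smooth function touches $r$ from below at $s_1$ and has larger second derivative there. Its slope lies in $(-1,1)$, because $r$ is $1$-Lipschitz. The solution of \eqref{e:ode} with the same value and slope lies below $r$ near $s_1$. Hence a touching point of $\B(s_1,r(s_1))$ lies on the corresponding catenoid. There the catenoid touches $E$ from within $V$, so the two agree. This proves the claim.

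For large $s$ we have $1/(e^{2r}-1)\le e^{-as}$. So $r-a^{-2}e^{-as}$ is concave, and its slope decreases to $a$. In particular $r-as$ is bounded from below, and Lemma~\ref{l:radius} gives $a<1$.
\end{proof}

\begin{proposition}\label{p:blowdown}
Let $s_n\to\infty$, and rescale with $\lambda_n=e^{r(s_n)}$, $y_n=e^{s_n}/\lambda_n$ and $h_n=0$. Over each compact subset of $\R^2\setminus\{0\}$, the part of $E$ with $|u-u_a|\le1/2$ is a single graph for large $n$, and it converges smoothly to $u_a$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:slope} the balls $\B(s_n+s,r(s_n+s))$ converge to
\[
e^{-u}(\xi^2e^{-s}+e^s)\le e^{as}-\eta^2e^{-as}.
\]
So Lemma~\ref{l:contact} applies to $u_a$. At a touching point of $\B(s_n,r(s_n))$ we have $D\ge\partial_sD\ge\frac a2(\lambda_n-D)$. Hence $\sigma<s_n$ and $a\lambda_n/3\le D\le\lambda_n$, and the point stays bounded in the rescaled coordinates. Its limits are interior to none of the limit balls, so they have $(\xi,\eta)\ne0$ and lie on the graph of $u_a$. Thus, along every subsequence, all points are contact points. We get smooth convergence on $\{\xi\ne0\}$. There is only one sheet, since $N_2>0$ there.

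Suppose points $p_n\in E$ converge to a point over $(0,\eta_0)$, $\eta_0\ne0$, which lies strictly below the graph. We apply Lemma~\ref{l:wall} to $p=p_n$. It gives the hypothesis of Lemma~\ref{l:contact}(2) for some $\eta_1$ between $0$ and $\eta_0$, close to $\eta_0$. This is a contradiction.

So the part of $E$ in question converges uniformly to the graph. Hence the oscillation of $\ell$ on its intrinsic balls of fixed radius tends to zero. By the curvature bound these balls converge to pieces of horocylinders, and $N_2\to1$. Therefore there is a single sheet also near $\xi=0$, and the interior estimates give smooth convergence.
\end{proof}

\begin{theorem}\label{t:end}
Outside a compact set, $E$ is a graph $\ell=v(X,h)$ over an exterior domain. There are $a\in(0,1)$, $c_0\in\R$ and $\gamma>0$ such that for all $i\ge0$
\[
\partial^i(v-v_a-c_0)=O\bigl(|(X,h)|^{-i-\gamma}\bigr).
\]
\end{theorem}
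\begin{proof}
Let $s$ be the minimizer in \eqref{e:C} and $\theta=\xi^2e^{-2s}$. Differentiation in $s$ gives $2\theta/(1+\theta)\le1-a$. The left hand side is $\xi\,\partial_\xi u_a$. So $(\xi,\eta)\mapsto(\xi e^{-u_a},\eta)$ is a diffeomorphism of the punctured plane, and the annuli of Proposition~\ref{p:blowdown} are graphs over $(X,h)$. For nearby $s_n$ they overlap, because each is the only sheet near the graph of $u_a$. Their union is a properly embedded annular end in $E$, so it is a neighbourhood of infinity.

Let $\varrho=|(X,h)|$. On these annuli $\log\varrho=r(s_n)+O(1)$ and $\ell=s_n-r(s_n)+O(1)$. Therefore
\[
v=(1/a-1+o(1))\log\varrho,
\]
and the corresponding formula holds for every $v_{a'}$. Since $E$ and $C_a$ have the same rescaled limit, the oscillation of $v-v_a$ on the circle $\varrho=t$ tends to zero.

Adding a constant to $\ell$ at fixed $(X,h)$ is an isometry. So $v-v_{a'}$ solves a linear elliptic equation without zeroth order term. For $a'<a$ it tends to $-\infty$, and its maximum over $\{\varrho\ge t\}$ is attained on $\varrho=t$. For $a'>a$ the same holds for the minimum. Let $a'\to a$. Then on $\{\varrho\ge t\}$ the function $v-v_a$ lies between its extrema on the circle $\varrho=t$. Hence it converges to a constant $c_0$.

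Scaled to unit size, the linear equation on $\{t\le\varrho\le4t\}$ is uniformly elliptic, and its coefficients are bounded in every $C^i$ independently of $t$. By Harnack's inequality the oscillation on $\varrho=2t$ is at most a fixed fraction of that on $\varrho=t$. This gives the rate, and Schauder estimates give the derivatives.
\end{proof}

We say that $E$ is \emph{asymptotic} to the catenoid $\ell=v_a+c_0$. Note that the convergence is exponential in $\ell$.

\section{Surfaces with finite topology}\label{S:global}

\subsection{The horizontal mirror plane}

\begin{proposition}\label{p:mirror}
$M$ is symmetric with respect to a plane $h=t_0$, and $\nu<0$ above it.
\end{proposition}
\begin{proof}
Theorem~\ref{t:end} applies to each end, in coordinates adapted to its ideal point. For large $\ell_0$, a section of $W$ at a level $\ell\ge\ell_0$ is a compact flat surface. Its boundary curves are positively oriented Jordan curves. By the Gau\ss{}--Bonnet theorem it consists of the discs they bound. With Lemma~\ref{l:caps} it follows that $W$ is the union of a compact set and of one solid end $\{\ell\ge\max(v,\ell_0)\}$ for each end. Here $v$ is extended to the plane by values less than $\ell_0$.

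Fix $t$ and one end. Since $v_a$ is even in $h$ and its gradient tends to zero,
\[
d_t(X,h)=v(X,h)-v(X,2t-h)\to0\qquad\text{at infinity}.
\]
Let $\Omega_t=\{h\ge t,\ v\ge\ell_0+1\}$. At points of $\Omega_t$ with $d_t<0$ both terms belong to mc $1/2$ graphs. By the maximum principle,
\begin{equation}\label{e:infty}
d_t\ge0\text{ on }\partial\Omega_t\quad\text{implies}\quad d_t\ge0\text{ on }\Omega_t .
\end{equation}

Now we reflect $W\cap\{h\ge t\}$ in the plane $h=t$. For large $t$ this set lies in the solid ends, and $\partial\Omega_t=\{h=t\}$. By \eqref{e:infty} the reflection lifts to $W$. Let $t_0$ be the least number such that it lifts for all $t\ge t_0$. It is finite by Lemma~\ref{l:caps}.

Suppose $h=t_0$ is not a mirror plane. By the interior and boundary maximum principles there is no contact at $t_0$. So for $t$ slightly below $t_0$ the reflection still lifts on the compact part of $W$ which remains after cutting the solid ends at $\ell_0+2$. This gives $d_t\ge0$ on $\partial\Omega_t$. By \eqref{e:infty} the whole reflection lifts, a contradiction. Finally, $\nu<0$ at each height $t>t_0$, by the boundary maximum principle at $t$.
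\end{proof}

\subsection{Surfaces with two ends}
Assume that $M$ has two ends, with ideal points $0$ and $\infty$, and that $t_0=0$. After dilations, Proposition~\ref{p:gradient} holds for arbitrarily thin strips. So each side of $W$ reflects in $\Pi$ into the other, and $\Pi$ is a mirror plane. Moreover $XX^*\le0$. As for \eqref{e:cross}, this implies $N_1=0$ along $\Pi$. Hence
\[
j=-X^*/X
\]
is a smooth non-negative function on $M$. Let $P=B+j\id$, and write its eigenvalues as $w\pm q$, where $w=j+\nu^2/2$ and $q\ge0$.

In the coordinates of Proposition~\ref{p:blowdown} the quantities $X/\lambda_n$, $\lambda_nX^*$, $\lambda_n^2(1-N_2)$ and $\lambda_n^{-2}$ times the metric converge smoothly. By \eqref{e:f},
\[
N_2B=y\,\nabla^2(1/y)-(1-N_2)(\id-T\otimes T).
\]
So $\lambda_n^2j$ and the endomorphism $\lambda_n^2P$ converge. The limits depend only on $u_a$, and hence agree with those for $C_a$. By Proposition~\ref{p:catenoid} we have near each end
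\begin{equation}\label{e:ratio}
j>0,\qquad q>0,\qquad w/q\to1 .
\end{equation}
Furthermore, the eigenlines of $w-q$ are almost tangent to closed curves around the end. By Lemma~\ref{l:max} and analyticity, $j>0$ everywhere off $\Pi$.

\begin{lemma}\label{l:annulus}
$M$ is an annulus, and $q>0$ everywhere.
\end{lemma}
\begin{proof}
By the two reflections, the contraction $(x,h)\mapsto(tx,th)$, $0\le t\le1$, lifts to $W$. So the preimage of the axis in $W$ is connected. It is a $1$-manifold, since $M$ could meet the axis only orthogonally. It contains rays towards both ideal points, so it is one copy of the whole axis. Off the axis $\la N,x\partial_x+h\partial_h\ra=XN_1+h\nu<0$. Hence $M$ is a radial graph over a cylinder about the axis.

The zeros of $q$ are the zeros of a holomorphic quadratic differential. They are singularities of negative index of the eigenlines of $P$. By the behaviour at the ends and the Poincar\'e--Hopf theorem, the indices add up to zero. So there are no zeros.
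\end{proof}

\begin{lemma}\label{l:identity}
Along $\Pi$ we have $w=q$. Off $\Pi$, with $z=\nabla X/X$,
\[
\Delta\log\frac wq=\frac{w^2-q^2}{w}\Bigl(1+2\nu^2+\frac{|z+\alpha|^2}w\Bigr).
\]
\end{lemma}
\begin{proof}
From \eqref{e:f} we get $X\nabla j=-P\nabla X+jX\alpha$. Along $\Pi$ this gives $\det P=0$, that is $w=q$.

Let $\mu=1+j$, $\hat P=2w\id-P$ and $d=\det P=w^2-q^2$. Then $P\hat P=d\id$ and $A=\mu\id-P-T\otimes T$. By \eqref{e:B} and \eqref{e:f},
\begin{gather*}
\nabla\nu=jT-\hat PT,\qquad \nabla w=\hat P\alpha-Pz,\qquad \Div P=\Div\hat P=\nabla w,\\
\nabla^2X/X=\mu P-(\mu^2-1)\id+j\,T\otimes T,\qquad \nabla\alpha=-\nabla\nu\otimes T-\nu^2A .
\end{gather*}
Hence
\[
\Delta w=\la\nabla w,\alpha-z\ra+P(z,z)+\la\hat P,\nabla\alpha\ra-\la P,\nabla^2X\ra/X .
\]
With $t=|T|^2=1-\nu^2$ and $Y=\hat P(T,T)$ we have $\la\alpha,z\ra=-\mu\nu^2$ and
\begin{align*}
\la\hat P,\nabla\alpha\ra&=-td+(j+\nu^2)Y-\nu^2(2w\mu-2d-Y),\\
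\la P,\nabla^2X\ra/X&=\mu(4w^2-2d)-2w(\mu^2-1)+j(2wt-Y),\\
K&=\mu^2-2w\mu+d-\mu t+Y-\nu^2 .
\end{align*}
Comparing the coefficients of $d$ and $Y$, and the remaining terms, we find
\[
\la\hat P,\nabla\alpha\ra-\la P,\nabla^2X\ra/X=2wK+\hat P(\alpha,\alpha)+2w\la\alpha,z\ra+(1+2\nu^2)d .
\]
Moreover $\la\nabla w,\alpha-z\ra=P(z,z)+\hat P(\alpha,\alpha)-2w\la\alpha,z\ra$. Therefore
\[
\Delta w=2wK+2P(z,z)+2\hat P(\alpha,\alpha)+(1+2\nu^2)d .
\]
The Cayley--Hamilton theorem gives
\[
|\nabla w|^2=2wP(z,z)+2w\hat P(\alpha,\alpha)-d\,|z+\alpha|^2 .
\]
Finally $\Delta\log q=2K$, since $q$ is the norm of a holomorphic quadratic differential.
\end{proof}

\begin{proposition}\label{p:two}
$M$ is a horizontal catenoid.
\end{proposition}
\begin{proof}
By \eqref{e:ratio} the function $\log(w/q)$ tends to zero at both ends. By Lemma~\ref{l:identity} it has neither a positive maximum nor a negative minimum. So $w=q$, and $P$ has rank one.

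Let $\gamma$ be the mirror curve $M\cap\{h=0,\ x>0\}$. Along it $T$ is a principal direction, so the kernel of $P$ is spanned either by $T$ or by $\gamma'$. Near the ends, and hence everywhere, it is spanned by $T$. Thus $A(T,T)=j$, and the curvature of $\gamma$ in $\H^2$ is $1-j=1+X^*/X$. This is a second order equation for $\gamma$. By Proposition~\ref{p:catenoid} the mirror curves of the catenoids solve it too.

Take a point of $\gamma$. Since $j>0$, the geodesic in direction $N$ meets the axis, at the distance $r$ with $\coth r=1+j$. So $\gamma$ is tangent to a ball $\B(s,r)$, with the same normal. Off the axis $|\partial_sD|<m$. The solution of \eqref{e:ode} with value $r$ and slope $\partial_sD/m$ at $s$ defines a catenoid through this point with the same normal. Its mirror curve is therefore $\gamma$. Both surfaces meet the plane $h=0$ orthogonally along $\gamma$. They agree by uniqueness in the Cauchy problem.
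\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{t:main}
Let $M$ be a connected, properly Alexandrov-embedded surface with constant mean curvature $1/2$ in $\H^2\times\R$. Assume that it has finite topology, and that each of its $k$ ends is embedded and converges in the projection to a point of $\partial_\infty\H^2$. Then:
\begin{itemize}
\item each end is asymptotic to a horizontal catenoid, in the sense of Theorem~\ref{t:end},
\item $M$ has a horizontal mirror plane, and it is transverse to the fibres off this plane,
\item $k\ge2$, and $k=2$ if and only if $M$ is congruent to a horizontal catenoid $C_a$.
\end{itemize}
\end{theorem}
\begin{proof}
The first two statements are Theorem~\ref{t:end} and Proposition~\ref{p:mirror}. Suppose $\infty$ is the only ideal point. Then \eqref{e:gradient} holds for every translate of the strip in the $x$-direction. This forces $N_1=0$ and $N_2=1$, so $M$ is a horocylinder, whose end is not horizontal. Hence there are at least two ideal points, and $k\ge2$. If $k=2$, Proposition~\ref{p:two} applies.
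\end{proof}

\begin{remark}\label{r:plehnert}
The theorem applies to Plehnert's $k$-noids of genus one. According to the proof of the main theorem of~\cite{Pl}, they are Alexandrov-embedded, and each end consists of the graphs of $\pm g$ for a continuous function $g\ge0$. Its domain $\Omega\subset\H^2$ is bounded by a compact arc and two divergent mirror curves. Far out, such a curve makes an angle in $[0,\pi/2)$ with a suitable horocycle foliation~\cite[Section~4.2]{Pl}. So it is monotone in the corresponding halfplane coordinates, and it converges to a point of $\partial_\infty\H^2$.

If $\Omega$ contains a disc of radius $R$, comparison with the rotational mc $1/2$ graph gives $g\ge2\cosh(R/2)-2\cosh(d/2)$, where $d$ is the distance to the centre. Letting $R\to\infty$ with $d=R-1$ shows that $\Omega$ contains no halfplane. Hence $\Omega$ converges to a single point of $\partial_\infty\H^2$, and the end is horizontal.

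The catenoids of Daniel and Hauswirth~\cite{DH} are properly embedded with two horizontal ends. By the theorem they belong to the family $C_a$, which justifies the name.
\end{remark}

\subsection{Conclusion and outlook}
We showed that convergence to one point at infinity forces an embedded end of an Alexandrov-embedded mc $1/2$ surface to be catenoidal, provided the other ends are of the same kind. This gave a mirror plane for every such surface and the classification for two ends. The other ends entered the local analysis only through the gradient estimate \eqref{e:gradient}. We do not know whether this estimate holds for an isolated horizontal end. Ends whose projection does not converge to one point, such as the vertical ends in~\cite{CH}, are not treated here. For $k\ge3$ the mirror plane reduces the classification to one half of the surface. It would be interesting to describe the moduli space in genus zero by means of its minimal sister.

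\end{document}
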